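\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{tm}{Theorem}[section]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{pr}[tm]{Proposition}
\newtheorem{co}[tm]{Corollary}
\theoremstyle{remark}
\newtheorem{re}[tm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fh}{\mathfrak h}
\newcommand{\bD}{\mathbf D}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Li}{\operatorname{Li}}

\begin{document}
\title{Short time density asymptotics for the KPZ equation
\footnote{{\bf Mathematics Subject Classification}: 60H07, 60H15, 60F10.
{\bf Keywords}: KPZ equation, weak noise theory, Malliavin calculus, short time asymptotic expansion}}
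\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the one-dimensional KPZ equation started from the narrow wedge or from a smooth profile.
At a short time $t$, a displacement of the height of order one is a large deviation of speed $t^{-1/2}$.
We prove a complete asymptotic expansion of the density of the height at every level.
For the narrow wedge we also expand the joint density at finitely many points, and we find the leading one-point coefficient in closed form.
No hypothesis on the energy minimizer is needed.
The proof combines Watanabe's distribution theory with Gaussian isoperimetry and an energy inequality.
\end{abstract}

\section{Introduction}

Let $\xi$ be a space-time white noise and consider the Kardar--Parisi--Zhang (KPZ) equation
\[
\partial_t\fh=\tfrac12\partial_x^2\fh+\tfrac12(\partial_x\fh)^2+\xi
\qquad (t>0,\ x\in\R).
\]
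As usual $\fh=\log Z$, where $Z$ solves the It\^o equation $\partial_tZ=\frac12\partial_x^2Z+Z\xi$.
The initial condition $Z(0,\cdot)=\delta_0$ is called the narrow wedge.
For small $t$ the fluctuation of $\fh(t,x)$ is of order $t^{1/4}$.
Its density at distance $h$ from the typical value is expected to be roughly $\exp(-\Phi(h)/\sqrt t)$ for some function $\Phi$.

In physics this off-diagonal problem is the subject of the weak noise theory; see \cite{jkm,kk,kl,klp,lmrs,mkv,sgg,sm} among others.
For the narrow wedge, Le Doussal, Majumdar, Rosso and Schehr \cite{lmrs} predicted $\Phi$, and Krajenbrink, Le Doussal and Prolhac \cite{klp} derived corrections of higher order.
Both start from an exact formula for the Laplace transform of $Z(t,0)$.
That transform only sees the levels $h\le0$, and the upper tail is reached by a formal continuation through a branch point.

The rigorous theory is more recent.
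Lin and Tsai \cite{lt} proved the large deviation principle, and the deep upper tail of $\Phi$ was found in \cite{glt}.
Tsai \cite{ts} proved the predicted formula for $\Phi$ under an assumption on the scattering data.
These results are on the logarithmic scale.
Finer results are known for the Laplace transform \cite{ccr}, and Ganguly and Hegde \cite{gh} bounded the upper tail of the density for $t$ away from zero.
As far as we know, the short time behavior of the density at a level $h\neq0$ has not been determined, even up to a constant factor.

There is a general theory of such expansions for Wiener functionals \cite{bena,ks,wa}; for stochastic PDEs see \cite{fk,kms}.
Its basic form requires the energy minimizer to be unique and non-degenerate.
This usually holds near the diagonal and fails on a cut locus.
For the KPZ equation with Brownian initial data, it is predicted to fail \cite{jkm}.

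Our purpose is to prove the expansion to all orders and at all levels, for the narrow wedge and for smooth initial profiles.
For the narrow wedge we treat joint densities as well.
An exact formula is used only at the end, to evaluate the leading one-point coefficient.
The proof has two main steps.
The first is an energy inequality, which shows that every critical point of the action is a non-degenerate global minimizer.
It rests on the time reversal symmetry of the KPZ action, which Smith and Meerson \cite{sm} brought into the weak noise theory, and on a maximum principle.
The second is the exponential integrability of the Taylor remainder.
We obtain it without a pathwise solution theory, because the solution is an entire function along the Cameron--Martin space.

The paper is arranged as follows.
Section \ref{s.main} contains the setting and the results.
In Section \ref{s.taylor} we expand the solution map, uniformly along Cameron--Martin directions.
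Section \ref{s.min} is deterministic and deals with the energy minimizer.
In Section \ref{s.proof} we prove the integrability lemmas and then the main results.

\section{Setting and main results}\label{s.main}

\subsection{Setting}

Set $\cH=L^2([0,1]\times\R)$ and $g_t(x)=(2\pi t)^{-1/2}e^{-x^2/2t}$.
Diffusive scaling turns the time $t$ into the noise strength $\ve=t^{1/4}$.
So we let $Z^\ve$ be the mild solution of
\begin{equation}\label{she}
\partial_tZ^\ve=\tfrac12\partial_x^2Z^\ve+\ve Z^\ve\xi
\qquad\mbox{with}\qquad Z^\ve(0,\cdot)=\delta_0
\end{equation}
on the time interval $[0,1]$.
Let $P_y$ be the law of the Brownian bridge $\gamma$ with $\gamma_0=0$ and $\gamma_1=y$.
For a finite signed measure $\pi$ on $\R$ and $\rho\in\cH$, write $P_\pi=\int P_y\,\pi(dy)$, $\rho(\gamma)=\int_0^1\rho(t,\gamma_t)dt$ and
\[
Z^\ve(\pi)=\int\frac{Z^\ve(1,y)}{g_1(y)}\,\pi(dy),
\qquad
Z[\rho;\pi]=\int e^{\rho(\gamma)}P_\pi(d\gamma).
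\]
If $\pi=g_1\mu$, then by time reversal $Z^\ve(\pi)$ has the law of the solution at $(1,0)$ with initial measure $\mu$ (see \cite{akq}).

Let $\pi^\ve_1,\ldots,\pi^\ve_m$ be finite positive measures, defined for small $\ve\ge0$, with $\pi_j^0(\R)=1$.
We study the $\R^m$-valued random variable $X^\ve$, whose skeleton is $F:\cH\to\R^m$:
\[
X^\ve_j=\log Z^\ve(\pi_j^\ve),\qquad F_j(\rho)=\log Z[\rho;\pi^0_j].
\]
The rate function is
\begin{equation}\label{rate}
\Phi(h)=\inf\{\|\rho\|^2/2\mid F(\rho)=h\}\qquad(h\in\R^m).
\end{equation}

\subsection{Assumptions}

Throughout the paper we assume one of the following two conditions.

\medskip\noindent
{\bf (A1):} $\pi_j^\ve=\delta_{x_j}$, where $x_1,\ldots,x_m$ are distinct points.

\medskip\noindent
{\bf (A2):} $m=1$ and $\pi^0(dy)=e^{\varphi(y)}g_1(y)dy$ for a concave function $\varphi:\R\to[-\infty,\infty)$.
Each moment of $\pi^\ve$ is bounded in $\ve$.
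There are finite signed measures $\pi^{(n)}$ such that
$\pi^\ve\sim\pi^0+\ve^2\pi^{(1)}+\ve^4\pi^{(2)}+\cdots$ in total variation norm.

\subsection{Polylogarithms}

The explicit formula involves functions $L_1,L_3,L_5,S$ of a real variable $w$, each with two branches.
Let $\Li_s(w)=\sum_{n\ge1}w^n/n^s$, continued to $w<1$.
On the first branch, $w<1$ and
\[
L_j=\Li_{j/2}(w),\qquad S=S_0(w):=\frac1{4\pi}\int_0^w\Li_{1/2}(v)^2\,\frac{dv}v .
\]
On the second branch, $w=e^{-\sigma^2}$ with $\sigma>0$ and
\begin{gather*}
L_1=\Li_{1/2}(w)-\frac{2\sqrt\pi}{\sigma},\qquad
L_3=\Li_{3/2}(w)+4\sqrt\pi\,\sigma,\qquad
L_5=\Li_{5/2}(w)-\frac{8\sqrt\pi}3\sigma^3,\\
S=S_0(w)+2\int_0^\sigma\Bigl(\frac{\Li_{1/2}(e^{-v^2})}{\sqrt\pi}-\frac1v\Bigr)dv .
\end{gather*}

\subsection{Statement of the main results}

\begin{tm}\label{t.main}
Assume {\bf (A1)} or {\bf (A2)}.
For small $\ve$, $X^\ve$ has a smooth density $p^\ve$.
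There are functions $\alpha_0,\alpha_1,\ldots$ such that, as $\ve\searrow0$,
\[
p^\ve(h)\sim\exp\Bigl(-\frac{\Phi(h)}{\ve^2}\Bigr)\frac1{\ve^m}
\bigl\{\alpha_0(h)+\alpha_1(h)\ve^2+\alpha_2(h)\ve^4+\cdots\bigr\}
\]
locally uniformly in $h\in\R^m$.
The functions $\Phi$ and $\alpha_0$ are real analytic on $\R^m$, and
\begin{equation}\label{alpha0}
\alpha_0(h)=\Bigl(\frac{\det\nabla^2\Phi(h)}{(2\pi)^m\det_2(I-\cA)}\Bigr)^{1/2}
\exp\Bigl(\sum_{j=1}^m\lambda_j\bigl(\beta_j-\tfrac12\|q_j\|^2\bigr)\Bigr)>0 .
\end{equation}
Here $\det_2$ is the Carleman--Fredholm determinant and
\[
\lambda=\nabla\Phi(h),\qquad q_j=\nabla F_j(\rho_h),\qquad \cA=\sum_j\lambda_j\nabla^2F_j(\rho_h),
\]
where $\rho_h$ is the unique minimizer in (\ref{rate}).
Moreover $\beta=0$ under {\bf (A1)} and $\beta=e^{-h}Z[\rho_h;\pi^{(1)}]$ under {\bf (A2)}.
\end{tm}

\begin{co}\label{c.short}
Consider either of the following random variables.
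\\
{\rm (a)} $\bigl(\fh(t,\sqrt t\,x_j)-\log g_t(\sqrt t\,x_j)\bigr)_{1\le j\le m}$ for the narrow wedge, with distinct $x_j$.
\\
{\rm (b)} $\fh(t,x)-\fh_0(x)$ for a smooth initial profile with $\fh_0(y)\le C(1+y^2)$; here $m=1$.
\\
Then its density satisfies, as $t\searrow0$ and locally uniformly in $h\in\R^m$,
\[
p_t(h)\sim e^{-\Phi(h)/\sqrt t}\,t^{-m/4}\bigl\{\alpha_0(h)+\alpha_1(h)t^{1/2}+\alpha_2(h)t+\cdots\bigr\}.
\]
In case {\rm (b)}, $\Phi$ and $\alpha_0$ depend neither on $\fh_0$ nor on $x$.
\end{co}

\begin{tm}\label{t.wedge}
Let $m=1$ and $x_1=0$ in case {\rm (a)}.
As $w$ runs over the two branches, joined at $w=1$, the level $h=\log(L_3/w)$ covers $\R$, and
\[
\Phi(h)=\frac{L_3-L_5}{\sqrt{2\pi}},\qquad
\alpha_0(h)=\frac{|L_3|\,e^S}{(2\pi)^{3/4}\,|L_1-L_3|^{1/2}} .
\]
At $w=0$ and $w=1$ these expressions are understood by continuity.
\end{tm}

\begin{re}
{\bf (i)} The formula for $\Phi$ is the one in \cite{lmrs,ts}, and $S_0$ occurs in the expansion of the Laplace transform in \cite{klp}.
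The branches meet at $h=\log\zeta(3/2)$.
Both $e^S$ and $L_1$ diverge there, but the expansion keeps the same form.
\\
{\bf (ii)} Under {\bf (A1)} the density $p^\ve$ is log-concave by a result of Wu \cite{wu}.
This agrees with the convexity of $\Phi$ found below.
\\
{\bf (iii)} Concavity of $\varphi$ enters only in Lemma \ref{l.onofri}, and only for $\lambda>0$.
We do not treat Brownian initial data, nor joint densities in case (b).
\end{re}

\section{Taylor expansion of the solution map}\label{s.taylor}

\subsection{Notations}

We write $I_n$ for the multiple Wiener integral, $\xi(k)=I_1(k)$, and $D$ for the Malliavin derivative.
The Sobolev spaces $\bD_{r,s}$, and the spaces $\bD_\infty=\cap_s\cap_r\bD_{r,s}$, $\tilde\bD_\infty=\cap_s\cup_r\bD_{r,s}$ and $\tilde\bD_{-\infty}=\cup_s\cap_r\bD_{r,-s}$, are as in \cite{iw,wa}.

Let $\cG$ be the space of sequences $f=(f_n)_{n\ge0}$ of symmetric kernels $f_n\in\cH^{\otimes n}$ with
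\[
\|f\|_R^2:=\sum_nR^{2n}n!\,\|f_n\|^2<\infty\qquad\mbox{for all }R\ge1.
\]
This is the test function space of Potthoff and Timpel \cite{pt}.
For $f\in\cG$ and $k,\rho\in\cH$ set
\begin{gather*}
f[k]=\sum_n\la f_n,k^{\otimes n}\ra,\qquad
f(\ve\xi)=\sum_n\ve^nI_n(f_n),\\
(\tau_\rho f)_i=\sum_{n\ge i}\binom ni\la f_n,\rho^{\otimes(n-i)}\ra .
\end{gather*}
Thus $(\tau_\rho f)[k]=f[\rho+k]$.
The Cauchy--Schwarz inequality gives
\begin{equation}\label{growth}
|f[k]|\le\|f\|_R\,e^{\|k\|^2/2R^2},\qquad
\|\tau_\rho f\|_R\le e^{\|\rho\|^2/2}\|f\|_{\sqrt{R^2+1}} .
\end{equation}
So $k\mapsto f[k]$ is entire and has a Hilbert--Schmidt Hessian.
On each ball it is weakly continuous, and each of its derivatives is bounded by a constant times $\|f\|_1$.

By hypercontractivity,
$\|I_n(f_n)\|_{\bD_{r,s}}\le(1+n)^{s/2}(r-1)^{n/2}\sqrt{n!}\,\|f_n\|$ for $r\ge2$.
Hence the series for $f(\ve\xi)$ is an asymptotic expansion in $\bD_\infty$, uniformly on bounded subsets of $\cG$.
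The Cameron--Martin shift $\xi\mapsto\xi+\rho/\ve$ turns $f(\ve\xi)$ into $(\tau_\rho f)(\ve\xi)$, by the translation formula for Hermite polynomials.

\subsection{Functionals attached to path measures}

Let $Q$ be a finite signed measure on $C([0,1])$.
Suppose that $(\gamma_{t_1},\ldots,\gamma_{t_n})$ has a density $\psi_n(t_1,x_1;\ldots;t_n,x_n)$ under $Q$ for distinct $t_i\in(0,1)$.
Set $f^Q=(\psi_n/n!)_{n\ge0}$, where $\psi_0$ is the total mass.
We call $Q$ admissible if $f^{|Q|}\in\cG$.
Then $f^Q[k]=\int e^{k(\gamma)}dQ$, and we write $Z^\ve\{Q\}=f^Q(\ve\xi)$.

For a Brownian bridge over a time interval of length $T\le1$, with any end points, a Gaussian integration and Dirichlet's integral give
\begin{equation}\label{kernel}
\frac{\|\psi_n\|^2}{n!}=\frac{\sqrt\pi\,T^{n/2}}{2^n\,\Gamma((n+1)/2)} .
\end{equation}
So $P_\pi$ is admissible, and $\|f^{P_\pi}\|_R$ is at most $C_R$ times the total variation of $\pi$.
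The chaos expansion of (\ref{she}) reads $Z^\ve(\pi)=Z^\ve\{P_\pi\}$.

If $Q$ is admissible, so is $e^{\rho(\gamma)}Q$, and its kernels are $\tau_\rho f^Q$.
So is $\Psi Q$ for any bounded measurable $\Psi$.
Comparing kernels, we see that for bounded $\phi\in\cH$
\begin{equation}\label{deriv}
\E Z^\ve\{Q\}=\int dQ,\qquad \la DZ^\ve\{Q\},\phi\ra=\ve Z^\ve\{\phi(\gamma)Q\}.
\end{equation}

Fix an orthonormal basis $(e_i)$ of $\cH$ consisting of bounded functions.
Identify the span $\cH_N$ of $e_1,\ldots,e_N$ with $\R^N$, and put $\xi_N=(\xi(e_i))_{i\le N}$ and $e(\gamma)=(e_i(\gamma))_{i\le N}$.
Comparing kernels again, we get $\E[Z^\ve\{Q\}\mid\xi_N]=Z_N^\ve\{Q\}(\xi_N)$, where
\begin{equation}\label{finite}
Z_N^\ve\{Q\}(x)=\int\exp\Bigl(\ve\la x,e(\gamma)\ra-\frac{\ve^2}2|e(\gamma)|^2\Bigr)Q(d\gamma).
\end{equation}
In particular, if $Q\ge0$ is non-zero, then $Z^\ve\{Q\}\ge0$ and $\log Z^\ve_N\{Q\}$ is convex on $\R^N$.

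\subsection{Uniform expansion along Cameron--Martin directions}

\begin{lm}\label{l.taylor}
Let $Q^\ve$ be admissible, with $\|f^{Q^0}\|_R\le C_R$ and $\|f^{Q^\ve}-f^{Q^0}\|_R\le C_R\ve^2$ for all $R$.
For each $N$ and $\ve\in(0,1]$ there are $\cG$-valued functions $\mathbf v,\mathbf r$ of $\xi_N$ such that
\[
Z_N^\ve\{Q^\ve\}(\xi_N+k/\ve)=f^{Q^0}[k]+\ve\,\mathbf v[k]+\ve^2\,\mathbf r[k]
\qquad\mbox{for all }k\in\cH_N,
\]
and $\mathbf v[0]=\la\xi_N,f_1^{Q^0}\ra$.
For each $R$, $\E\|\mathbf v\|_R^2+\E\|\mathbf r\|_R^2$ is bounded uniformly in $N$ and $\ve$.
\end{lm}

\begin{proof}
Let $f^\ve_n$ be the projection of $f^{Q^\ve}_n$ to $\cH_N^{\otimes n}$.
For $f\in\cG$ define $T_lf$ by $(T_lf)_i=\binom{i+l}{l}I_l(f_{i+l})$, where $I_l$ acts on $l$ of the variables.
Since $e(\gamma)$ is bounded, we may expand the exponential in (\ref{finite}).
The left hand side then becomes $\sum_l\ve^l(T_lf^\ve)[k]$.
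The terms $T_lf$ are orthogonal, and
\[
\sum_l\E\|T_lf\|_R^2=\sum_n\sum_{l\le n}\binom nlR^{2(n-l)}n!\,\|f_n\|^2=\|f\|^2_{\sqrt{R^2+1}} .
\]
So we may take $\mathbf v=T_1f^0$ and
$\mathbf r=\ve^{-2}(T_0+\ve T_1)(f^\ve-f^0)+\sum_{l\ge2}\ve^{l-2}T_lf^\ve$.
\end{proof}

\section{The energy minimizing noise}\label{s.min}

In this section we study the functional
\[
J_\lambda(\rho)=\tfrac12\|\rho\|^2-\lambda\cdot F(\rho)\qquad(\lambda\in\R^m).
\]
By (\ref{growth}) and Jensen's inequality, $F(\rho)=o(\|\rho\|^2)$ as $\|\rho\|\to\infty$.
Also $F$ is weakly continuous on balls.
Hence $J_\lambda$ has a minimizer.

For $\rho\in\cH$ and $0\le s<t\le1$, let $\cZ_\rho(s,y;t,x)$ be the Feynman--Kac kernel of $\frac12\partial_x^2+\rho$.
By (\ref{kernel}) and Jensen's inequality, the ratio $\cZ_\rho(s,y;t,x)/g_{t-s}(x-y)$ lies between two positive constants which depend only on $\|\rho\|$.
By (\ref{kernel}) again, it is an analytic function of $\rho$ for the supremum norm.
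Approximating $\rho$ by smooth functions, we see that it is continuous in $(s,y,t,x)$.
We write $a_\rho(t,x)=\cZ_\rho(0,0;t,x)$.

\subsection{A maximum principle}

In this subsection and the next, $\rho$ is any critical point of $J_\lambda$.
Let $Q_j=e^{\rho(\gamma)-F_j(\rho)}P_{\pi_j^0}$.
Then $q_j=\nabla F_j(\rho)$ is given by the density $q_j(t,\cdot)$ of $\gamma_t$ under $Q_j$, and $\rho=\sum_j\lambda_jq_j$.
By the bounds on $\cZ_\rho$,
\begin{equation}\label{rhobd}
|\rho(t,x)|\le\frac C{\sqrt{t(1-t)}},\qquad\int|\rho(t,x)|dx\le C .
\end{equation}
By the Markov property $\rho=ab$, where $a=a_\rho$ and
\[
b(t,x)=\sum_j\lambda_je^{-F_j(\rho)}\int\frac{\cZ_\rho(t,x;1,y)}{g_1(y)}\pi_j^0(dy).
\]
Thus, in the strip $(0,1)\times\R$,
\begin{equation}\label{nls}
a_t=\tfrac12a_{xx}+a^2b,\qquad -b_t=\tfrac12b_{xx}+ab^2 .
\end{equation}
This is the system studied in \cite{kl,ts}.

Put $\ell=\log a$.
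Then $\ell$ and $\rho$ are smooth in the strip, and their derivatives grow at most polynomially in $x$, locally uniformly in $t$.
To see this, take a parabolic cylinder of radius $c/(1+|x_*|)$ centered at $(t_*,x_*)$.
On it, $a/a(t_*,x_*)$ lies between positive constants and $b\,a(t_*,x_*)$ is bounded.
This pair also solves (\ref{nls}), so the claim follows by iterating the interior estimates for the heat equation.
We have
\begin{equation}\label{wnt}
\ell_t=\tfrac12\ell_{xx}+\tfrac12\ell_x^2+\rho,\qquad
\rho_t=(\ell_x\rho-\tfrac12\rho_x)_x .
\end{equation}

The function $u$ below is the noise of the time reversed history (compare \cite{sm}).
Its sign does not depend on the signs of the $\lambda_j$.

\begin{lm}\label{l.sign}
$u:=\ell_{xx}+\rho$ is strictly negative in $(0,1)\times\R$.
\end{lm}

\begin{proof}
The bounded function $\hat a=a/g$ satisfies Duhamel's formula
\[
\hat a(t,x)=1+\int_0^t\!\!\int g_{s(t-s)/t}(y-sx/t)\,\rho(s,y)\hat a(s,y)\,dy\,ds .
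\]
Fix $T<1$.
By (\ref{rhobd}), $|\hat a_x(t,x)|\le C\int_0^t(t(t-s))^{-1/2}ds=2C$ for $t\le T$.
Hence $\ell_x+x/t$ is bounded on $(0,T]\times\R$.
Set $V(t,x)=\int_{-\infty}^x\rho(t,y)dy$ and $U=\ell_x+V$.
Then $U_x=u$ and
\begin{equation}\label{Ubd}
|U(t,x)+x/t|\le C_T\qquad(0<t\le T).
\end{equation}

Integrate the second equation in (\ref{wnt}) against a cut-off function $\chi(\cdot/n)$ and let $n\to\infty$.
Since $\rho$ is integrable and $\ell_x$ grows linearly, we obtain $V_t=\ell_x\rho-\frac12\rho_x$.
Together with the first equation, this gives
\begin{equation}\label{Ueq}
U_t=\tfrac12U_{xx}+\ell_xU_x .
\end{equation}

Let $0<s<t\le T$, and solve $dY_r=\ell_x(t-r,Y_r)dr+dB_r$ with $Y_0=x$ for $0\le r\le t-s$.
By Girsanov's theorem $Y_{t-s}$ has the density
\[
k_s(y|x)=a(s,y)\,\cZ_\rho(s,y;t,x)/a(t,x).
\]
By (\ref{Ubd}) and (\ref{Ueq}), $U(t-r,Y_r)$ is a martingale.
So $U(t,x)=\int U(s,y)k_s(y|x)dy$.
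Solutions driven by the same $B$ stay ordered, so $\int yk_s(y|x)dy$ is non-decreasing in $x$.
Therefore (\ref{Ubd}) at time $s$ gives, for $x<x'$,
\[
U(t,x')-U(t,x)\le C_T\int|k_s(y|x')-k_s(y|x)|\,dy .
\]
The right hand side tends to $0$ as $s\searrow0$.
Indeed $a(s,\cdot)\le Cg_s$, while $\cZ_\rho(s,y;t,x)/a(t,x)$ is bounded for $s\le t/2$ and tends to $1$ as $(s,y)\to(0,0)$.
Hence $u\le0$.

By (\ref{Ueq}), $u_t=\frac12u_{xx}+\ell_xu_x+\ell_{xx}u$.
If $u$ vanished at some point, the strong maximum principle would give $u\equiv0$ at all earlier times.
This contradicts (\ref{Ubd}).
\end{proof}

\subsection{An energy inequality}

Let $\nu_j$ be the law of $\gamma_1$ under $Q_j$.
For $k\in\cH$ consider the bounded continuous function $\eta=\log(a_{\rho+k}/a_\rho)$.
Then
\begin{equation}\label{Fdiff}
F_j(\rho+k)-F_j(\rho)=\log\int e^{\eta(1,\cdot)}d\nu_j .
\end{equation}

\begin{lm}\label{l.energy}
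For every $k\in\cH$,
\[
\sum_j\lambda_j\int\eta(1,\cdot)\,d\nu_j+\frac12\int\eta_x(1,x)^2dx+\frac12\iint|u|\,\eta_x^2
\le\la\rho,k\ra+\frac12\|k\|^2 .
\]
\end{lm}

\begin{proof}
The map $k\mapsto\eta$ is continuous for the supremum norm, and the two quadratic terms on the left are lower semicontinuous for it.
So we may assume $k\in C_c^\infty((0,1)\times\R)$.
Then $\eta$ is smooth in the strip, vanishes for small $t$, and solves
\begin{equation}\label{etaeq}
\eta_t=\tfrac12\eta_{xx}+\ell_x\eta_x+\tfrac12\eta_x^2+k .
\end{equation}
By Duhamel's formula,
\[
|e^{\eta(t,x)}-1|\le C\int_0^t\!\!\int g_{s(t-s)/t}(y-sx/t)|k(s,y)|\,dy\,ds\le Ce^{-cx^2}.
\]
Apply the interior estimates to $a_{\rho+k}-a_\rho$ on the cylinders used above.
They show that the derivatives of $\eta$ also have Gaussian decay, locally uniformly in $t<1$.
We may therefore integrate by parts.
From (\ref{wnt}) and (\ref{etaeq}),
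\begin{align*}
\frac d{dt}\int\rho\eta\,dx&=\int\bigl(\rho k+\tfrac12\rho\eta_x^2\bigr)dx,\\
\frac d{dt}\int\tfrac12\eta_x^2\,dx&=\int\bigl(-\tfrac12\eta_{xx}^2-k\eta_{xx}+\tfrac12\ell_{xx}\eta_x^2\bigr)dx
\le\int\bigl(\tfrac12k^2+\tfrac12\ell_{xx}\eta_x^2\bigr)dx .
\end{align*}
The cubic term has dropped out because $\int\eta_x^2\eta_{xx}dx=0$.
Add the two lines, use $\ell_{xx}+\rho=-|u|$, and integrate over $[0,T]$.
Finally let $T\nearrow1$.
Then $\int\rho\eta\,dx=\sum_j\lambda_j\int\eta(T,\gamma_T)dQ_j$ converges to the first term in the statement, and we conclude by lower semicontinuity.
\end{proof}

Under {\bf (A2)}, the second term of Lemma \ref{l.energy} compensates for the convexity of (\ref{Fdiff}).

\begin{lm}\label{l.onofri}
For every $k\in\cH$,
\[
\sum_j\lambda_j\Bigl(\log\int e^{\eta(1,\cdot)}d\nu_j-\int\eta(1,\cdot)\,d\nu_j\Bigr)\le\frac12\int\eta_x(1,x)^2dx .
\]
\end{lm}

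\begin{proof}
Under {\bf (A1)} the left hand side is zero.
Under {\bf (A2)} with $\lambda\le0$ it is non-positive by Jensen's inequality.
So assume {\bf (A2)} and $\lambda>0$.

Letting $t\nearrow1$ in Lemma \ref{l.sign}, we get $\ell_{xx}(1,\cdot)\le-\lambda\nu$ in the sense of distributions.
The density of $\nu$ is $n=ce^{\ell(1,\cdot)+\varphi}$, and $\varphi$ is concave.
Hence $(\log n)''\le-\lambda n$ in the interior of the interval $\{\varphi>-\infty\}$.

Let $M$ be the distribution function of $\nu$, and set $r=n\circ M^{-1}$ on $(0,1)$.
Then $r'=(\log n)'\circ M^{-1}$, so $r'(z)+\lambda z$ is non-increasing.
Thus $r(z)-\frac\lambda2z(1-z)$ is concave.
Its limits at $0$ and $1$ are non-negative, and therefore $r(z)\ge\frac\lambda2z(1-z)$.

Onofri's inequality \cite{on}, for functions on the sphere that depend on one coordinate only, states that
\[
\log\int_0^1e^{\phi}dz-\int_0^1\phi\,dz\le\frac14\int_0^1z(1-z)\phi'(z)^2dz .
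\]
Apply it to $\phi=\eta(1,\cdot)\circ M^{-1}$ and multiply by $\lambda$.
The resulting bound is at most $\frac12\int_0^1r\phi'^2dz\le\frac12\int\eta_x(1,x)^2dx$.
\end{proof}

\subsection{Uniqueness and non-degeneracy}

\begin{pr}\label{p.min}
For each $\lambda\in\R^m$, $J_\lambda$ has exactly one critical point $\rho^\lambda$.
It is a strict global minimizer, and $\cA=\lambda\cdot\nabla^2F(\rho^\lambda)$ satisfies $\sup{\rm Spec}(\cA)<1$.
The map $\lambda\mapsto\rho^\lambda$ is analytic, and $\lambda\mapsto h=F(\rho^\lambda)$ is an analytic diffeomorphism of $\R^m$.
Moreover $\rho_h=\rho^\lambda$ is the unique minimizer in (\ref{rate}), $\nabla\Phi(h)=\lambda$, and
\begin{equation}\label{Sigma}
\nabla^2\Phi(h)^{-1}=\Sigma:=\bigl(\la q_i,(I-\cA)^{-1}q_j\ra\bigr)_{i,j}.
\end{equation}
\end{pr}

\begin{proof}
Let $\rho$ be a critical point.
By (\ref{Fdiff}) and Lemmas \ref{l.energy} and \ref{l.onofri},
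\begin{equation}\label{excess}
J_\lambda(\rho+k)-J_\lambda(\rho)\ge\frac12\iint|u|\,\eta_x^2 .
\end{equation}
If the right hand side vanishes, then $\eta$ depends only on $t$, by Lemma \ref{l.sign}.
The equations for $a_\rho$ and $a_{\rho+k}$ then give $ke^\eta=\partial_te^\eta$.
So $k$ does not depend on $x$, and $k=0$ since $k\in\cH$.
Thus every critical point is a strict global minimizer, and there is only one.

Replace $k$ by $sk$ in (\ref{excess}), divide by $s^2$ and let $s\to0$.
Since $\eta/s$ converges uniformly to a function $\dot\eta$, we obtain
$\la k,(I-\cA)k\ra\ge\iint|u|\,\dot\eta_x^2$.
Here $k=\dot\eta_t-\frac12\dot\eta_{xx}-\ell_x\dot\eta_x$ in the sense of distributions.
As before, the lower bound is positive unless $k=0$.
Since $\cA$ is compact, $\sup{\rm Spec}(\cA)<1$.

By the analytic implicit function theorem, $\rho^\lambda$ is analytic in $\lambda$ and $\partial_{\lambda_j}\rho^\lambda=(I-\cA)^{-1}q_j$.
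Hence $\Lambda(\lambda):=-J_\lambda(\rho^\lambda)$ satisfies $\nabla\Lambda=F(\rho^\lambda)$ and $\nabla^2\Lambda=\Sigma$.
The $q_j$ are linearly independent: under {\bf (A1)}, $q_j(t,\cdot)\to\delta_{x_j}$ as $t\nearrow1$.
So $\Sigma$ is positive definite, and $\nabla\Lambda$ is a diffeomorphism onto its image.

Next we check that $F$ is onto.
Under {\bf (A1)}, choose $\eta\in C_c^\infty((0,1]\times\R)$ with $\eta(1,x_j)=h_j$, and set $\rho=\eta_t-\frac12\eta_{xx}+\frac xt\eta_x-\frac12\eta_x^2$.
Then $a_\rho=ge^\eta$ and $F(\rho)=h$.
Under {\bf (A2)}, $F(c1_{[0,1]\times[-n,n]})\to c$ as $n\to\infty$ for every $c$, and $F$ is continuous.

It follows that $\Lambda(\lambda)\ge\lambda\cdot h'-C(h')$ for every $h'\in\R^m$.
So $\Lambda(\lambda)-\lambda\cdot h$ tends to infinity with $|\lambda|$ and has a critical point.
Thus $\nabla\Lambda$ is onto.
Finally, on $\{F=h\}$ the functionals $J_\lambda$ and $\|\cdot\|^2/2$ differ by a constant.
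Hence $\rho^\lambda$ is the unique minimizer in (\ref{rate}), and $\Phi$ is the Legendre transform of $\Lambda$.
\end{proof}

\begin{lm}\label{l.theta}
For each compact $K\subset\R^m$ there is $\theta<1$ such that, for $h\in K$ and $k\in\cH$,
\[
\Theta_h(k):=\sum_j\lambda_j\bigl\{F_j(\rho_h+k)-h_j-\la q_j,k\ra\bigr\}\le\frac\theta2\|k\|^2 .
\]
\end{lm}

\begin{proof}
For small $\|k\|$ this follows from Taylor's formula, since $\sup{\rm Spec}(\cA)<1$ and $\cA$ is continuous in $h$.
For large $\|k\|$ it follows from $F(\rho)=o(\|\rho\|^2)$.
Suppose it fails in the remaining annulus.
Then there are $h_n\to h$ and weakly convergent $k_n\rightharpoonup k$ with $\lim\Theta_{h_n}(k_n)\ge\lim\|k_n\|^2/2>0$.
By weak continuity, $\Theta_h(k)\ge\|k\|^2/2$ and $\Theta_h(k)>0$.
So $k\ne0$ and $J_\lambda(\rho_h+k)\le J_\lambda(\rho_h)$, contrary to Proposition \ref{p.min}.
\end{proof}

\section{Off-diagonal asymptotics of the density}\label{s.proof}

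In this section $h$ ranges over a compact set $K$, and all estimates are uniform in $h\in K$.
We write $\rho=\rho_h$ and $Q_j^\ve=e^{\rho(\gamma)-h_j}P_{\pi_j^\ve}$, and we define
\[
W_j^\ve=Z^\ve\{Q_j^\ve\},\qquad
Y_j^\ve=\frac{\log W^\ve_j}\ve,\qquad
G^\ve=\frac1{\ve^2}\sum_j\lambda_j\bigl(\log W_j^\ve-\ve\,\xi(q_j)\bigr).
\]
The shift $\xi\mapsto\xi+\rho/\ve$ turns $X^\ve$ into $h+\ve Y^\ve$.
By (\ref{growth}) and our assumptions, $f^{Q_j^\ve}$ has an asymptotic expansion in $\cG$ in powers of $\ve^2$.
Note that $\log f^{Q_j^0}[k]=F_j(\rho+k)-h_j$ and $f_1^{Q_j^0}=q_j$.

\subsection{Integrability lemmas}

We use Gaussian isoperimetry \cite{bo} in the manner of the generalized Fernique theorem \cite{fo}.
It states that, if $\PP(\xi_N\in\Omega_0)\ge1/2$, then $\PP({\rm dist}(\xi_N,\Omega_0)>s)\le e^{-s^2/2}$.

\begin{lm}\label{l.int}
There is $p>1$ such that $\E e^{pG^\ve}$ is bounded for small $\ve$.
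For every $r>0$, $\E(W_j^\ve)^{-r}$ is bounded for small $\ve$.
\end{lm}

\begin{proof}
Let $W_{j,N}=Z^\ve_N\{Q_j^\ve\}$ and
$G_N(x)=\ve^{-2}\sum_j\lambda_j(\log W_{j,N}(x)-\ve\la x,q_j\ra)$.
By martingale convergence and Fatou's lemma, it suffices to prove the bounds for $W_{j,N}(\xi_N)$ and $G_N(\xi_N)$, uniformly in $N$.

Take $\theta$ from Lemma \ref{l.theta}.
Fix $\theta_1$ with $\max(\theta,\frac12)<\theta_1<1$, and $R\ge1$ with $R^2\ge4\sum_j|\lambda_j|$.
Let $\mathbf v^j,\mathbf r^j$ be given by Lemma \ref{l.taylor}.
By Chebyshev's inequality there is a set $\Omega_0\subset\R^N$ of Gaussian measure at least $1/2$ on which all $\|\mathbf v^j\|_R$ and $\|\mathbf r^j\|_R$ are bounded by a constant independent of $N$ and $\ve$.
For $x\in\Omega_0$ and $k\in\cH_N$ write
\[
\omega_j(k)=W_{j,N}(x+k/\ve)=f^{Q_j^0}[k]+\ve\,\mathbf v^j[k]+\ve^2\,\mathbf r^j[k].
\]

For small $\ve$ we have $\omega_j(0)\ge1/2$, and $\nabla\omega_j(0)$ is bounded.
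Convexity of $\log\omega_j$ and (\ref{growth}) give
\begin{equation}\label{twoside}
-C(1+\|k\|)\le\log\omega_j(k)\le C+\frac{\|k\|^2}{2R^2}.
\end{equation}
The lower bound says that $-\log W_{j,N}\le C(1+\ve\,{\rm dist}(\cdot,\Omega_0))$.
So isoperimetry yields the negative moments.

Since $\la x,q_j\ra=\mathbf v^j[0]$,
\[
\ve^2G_N(x+k/\ve)=\sum_j\lambda_j\bigl\{\log\omega_j(k)-\ve\,\mathbf v^j[0]-\la q_j,k\ra\bigr\}.
\]
By (\ref{twoside}), this is at most $\frac18\|k\|^2+C(1+\|k\|)$.
Hence it is at most $\frac{\theta_1}2\|k\|^2$ for $\|k\|\ge k_0$, where $k_0$ does not depend on $N$ or $\ve$.
On the ball $\|k\|\le k_0$ we have $f^{Q_j^0}[k]\ge e^{-k_0\|q_j\|}$, and $\mathbf v^j[k]/f^{Q_j^0}[k]$ is uniformly Lipschitz.
So, for small $\ve$,
\[
\log\omega_j(k)=F_j(\rho+k)-h_j+\ve\,\mathbf v^j[0]+O(\ve\|k\|+\ve^2).
\]
By Lemma \ref{l.theta} we obtain on this ball
\[
\ve^2G_N(x+k/\ve)\le\frac\theta2\|k\|^2+C(\ve\|k\|+\ve^2)\le\frac{\theta_1}2\|k\|^2+C'\ve^2 .
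\]
Thus $G_N\le C'+\frac{\theta_1}2{\rm dist}(\cdot,\Omega_0)^2$ on all of $\R^N$.
By isoperimetry, any $p\in(1,1/\theta_1)$ will do.
\end{proof}

\begin{lm}\label{l.nondeg}
$Y^\ve$ is uniformly non-degenerate in the sense of Malliavin.
That is, every negative moment of $\det(\la DY_i^\ve,DY_j^\ve\ra)_{i,j}$ is bounded for small $\ve$.
\end{lm}

\begin{proof}
Let $0<s<1/2$.
Under {\bf (A1)}, let $T=[1-s,1]$ and let $B_j\ni x_j$ be fixed disjoint bounded open intervals.
Under {\bf (A2)}, let $T=[0,s]$ and $B_1=(-1,1)$.
Let $E_j$ be the set of paths that leave $B_j$ at some time in $T$.
Gaussian estimates for the bridge and the moment bounds on $\pi_j^\ve$ give $P_{\pi_j^\ve}(E_j)=O(s^n)$ for every $n$.
By the Cauchy--Schwarz inequality, the same holds for $Q_j^\ve(E_j)$.

Set $\phi_i=s^{-1}1_{T\times B_i}$.
Then $|\phi_i(\gamma)-\delta_{ij}|\le1_{E_j}(\gamma)$.
By (\ref{deriv}) and the positivity of $Q\mapsto Z^\ve\{Q\}$,
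\[
|\la DY_j^\ve,\phi_i\ra-\delta_{ij}|\le\zeta_j:=Z^\ve\{1_{E_j}Q_j^\ve\}/W_j^\ve .
\]
We have $\E\zeta_j^{1/2}\le(Q_j^\ve(E_j)\,\E(W_j^\ve)^{-1})^{1/2}$.
So $\max_j\zeta_j\le1/2m$ outside an event of probability $O(s^n)$ for every $n$.
In that case every unit vector $c\in\R^m$ satisfies
\[
\Bigl\la\sum_jc_jDY^\ve_j,\sum_ic_i\phi_i\Bigr\ra\ge\frac12,\qquad\Bigl\|\sum_ic_i\phi_i\Bigr\|^2\le\frac Cs .
\]
The smallest eigenvalue of the Malliavin matrix is then at least $s/4C$.
This proves the lemma.
\end{proof}

\subsection{Proof of the asymptotic expansion}

We use the following theorem of Watanabe (\cite[Section 2]{wa}, \cite[Section V-9]{iw}).
Suppose that $Y^\ve$ has an asymptotic expansion in $\bD_\infty(\R^m)$ and is uniformly non-degenerate.
Then $Y^\ve$ has a smooth density, and $\delta_0(Y^\ve)$ has an expansion in $\tilde\bD_{-\infty}$ given by the formal Taylor series.
If $\Psi^\ve$ has an expansion in $\tilde\bD_\infty$, then $\E[\Psi^\ve\delta_0(Y^\ve)]$ has the expansion obtained by multiplying the two series.
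The remainder bounds depend only on the bounds in these hypotheses.

\begin{proof}[Proof of Theorem \ref{t.main}]
By Section \ref{s.taylor}, $W_j^\ve$ has an expansion in $\bD_\infty$,
\[
W_j^\ve\sim1+\ve\,\xi(q_j)+\ve^2\bigl(I_2(f_2^{Q_j^0})+\beta_j\bigr)+\cdots .
\]
The coefficient of $\ve^n$ has parity $(-1)^n$ under $\xi\mapsto-\xi$.
Apply Taylor's formula to $\log W^\ve_j$.
The remainder and its derivatives are controlled by Lemma \ref{l.int}, since $(1+s(W-1))^{-1}\le1+W^{-1}$ for $0\le s\le1$.
We obtain expansions $Y^\ve\sim\sum\ve^nY_{(n)}$ and $G^\ve\sim\sum\ve^nG_{(n)}$ in $\bD_\infty$.
Since $\nabla^2F_j(\rho)=2f_2^{Q_j^0}-q_j\otimes q_j$, the leading terms are
\[
Y_{(0)}=(\xi(q_j))_j,\qquad G_{(0)}=\tfrac12I_2(\cA)+\sum_j\lambda_j\bigl(\beta_j-\tfrac12\|q_j\|^2\bigr).
\]

By Lemma \ref{l.int} and Fatou's lemma, $e^{G_{(0)}}\in L^p$.
Put $\Delta=G^\ve-G_{(0)}$, which is $O(\ve)$ in $\bD_\infty$.
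Then
\[
e^{G^\ve}=e^{G_{(0)}}\sum_{i<n}\frac{\Delta^i}{i!}+\Delta^n\int_0^1\frac{(1-s)^{n-1}}{(n-1)!}e^{G_{(0)}+s\Delta}ds .
\]
By convexity $e^{G_{(0)}+s\Delta}$ is bounded in $L^p$.
By H\"older's inequality it is therefore bounded in $\bD_{r,l}$ for all $r\in(1,p)$ and all $l$.
So $e^{G^\ve}$ has an expansion in $\tilde\bD_\infty$.

For $h=0$ we have $\rho=0$ and $X^\ve=\ve Y^\ve$.
So $X^\ve$ has a smooth density by Lemma \ref{l.nondeg}.
For general $h$, the Cameron--Martin formula gives
\[
p^\ve(h)=e^{-\Phi(h)/\ve^2}\,\E\bigl[e^{-\xi(\rho)/\ve}\delta_0(\ve Y^\ve)\bigr]
=\ve^{-m}e^{-\Phi(h)/\ve^2}\,\E\bigl[e^{G^\ve}\delta_0(Y^\ve)\bigr],
\]
because $G^\ve=(\lambda\cdot Y^\ve-\xi(\rho))/\ve$.
By Watanabe's theorem, the last expectation has an expansion in powers of $\ve$.
Now $G_{(n)}$ has parity $(-1)^n$, $Y_{(n)}$ has parity $(-1)^{n+1}$, and $\delta_0$ is even.
Hence the odd coefficients vanish.

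It remains to compute $\alpha_0=\E[e^{G_{(0)}}\delta_0(Y_{(0)})]$.
Diagonalizing $\cA$, we get $\E e^{I_2(\cA)/2}=\det_2(I-\cA)^{-1/2}$.
Under the normalized weight $e^{I_2(\cA)/2}$, the noise is centered Gaussian with covariance $(I-\cA)^{-1}$, so $Y_{(0)}$ has covariance $\Sigma$.
Now (\ref{alpha0}) follows from (\ref{Sigma}).
The operator $\cA$ is analytic in $h$ for the Hilbert--Schmidt norm, so $\Phi$ and $\alpha_0$ are analytic by Proposition \ref{p.min}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c.short}]
Put $\ve=t^{1/4}$.
By scaling, the variable in (a) has the law of $X^\ve$ under {\bf (A1)}.
The variable in (b) has the law of $X^\ve$ with
\[
\pi^\ve(dy)=\exp\bigl(\fh_0(x+\ve^2y)-\fh_0(x)\bigr)g_1(y)dy .
\]
The region $|y|>\ve^{-2}$ contributes $O(e^{-c/\ve^4})$ to every moment, and Taylor's formula applies on the rest.
So {\bf (A2)} holds with $\varphi=0$ and $\pi^{(1)}(dy)=\fh_0'(x)yg_1(y)dy$.
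By uniqueness, $\rho_h$ is even in the space variable.
Hence $\beta=0$.
\end{proof}

\subsection{The leading coefficient for the narrow wedge}

We need two known results.
Let $\mathsf a_1>\mathsf a_2>\cdots$ be the Airy point process, and put $\kappa=(t/2)^{1/3}$.
The formula of Amir, Corwin and Quastel \cite{acq}, in the form given in \cite{bg}, states that for the narrow wedge and $w<0$
\begin{equation}\label{acq}
\E\exp\bigl(we^{t/24}Z(t,0)\bigr)=\E\prod_i\frac1{1-we^{\kappa\mathsf a_i}} .
\end{equation}
Basor and Widom \cite{bw} proved that, for a Schwartz function $f>-1$, as $\kappa\searrow0$,
\begin{equation}\label{bw}
\log\E\prod_i\bigl(1+f(\kappa\mathsf a_i)\bigr)=c_1\kappa^{-3/2}+c_2+o(1),
\end{equation}
where
\begin{gather*}
c_1=\frac1\pi\int_0^\infty\sqrt x\,\log(1+f(-x))dx,\qquad c_2=\frac12\int_0^\infty xB(x)^2dx,\\
B(x)=\frac1{2\pi}\int_\R e^{ixy}\log(1+f(-y^2))dy .
\end{gather*}

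\begin{proof}[Proof of Theorem \ref{t.wedge}]
First let $-1<w<0$.
Choose a Schwartz function $f$ with values in $(-1,0]$ such that $1+f(x)=(1-we^x)^{-1}$ for $x\le x_0$, where $x_0>0$.
For $x\ge0$ we have $\log(1+f(-x))=\sum_nw^ne^{-nx}/n$.
Hence
\[
c_1=\frac{L_5}{2\sqrt\pi},\qquad c_2=\frac1{4\pi}\sum_{n,l\ge1}\frac{w^{n+l}}{\sqrt{nl}\,(n+l)}=S .
\]
The products in (\ref{acq}) and (\ref{bw}) differ only when $\mathsf a_1>x_0/\kappa$.
This has probability at most $\exp(-(x_0/\kappa)^{3/2})$ for small $\kappa$, which is negligible if $x_0$ is large.
So the right hand side of (\ref{acq}) equals $\exp(L_5/\sqrt{2\pi t}+S+o(1))$.

With $t=\ve^4$, the left hand side of (\ref{acq}) is
\[
\int\exp\Bigl(\frac{we^{h+t/24}}{\sqrt{2\pi}\,\ve^2}\Bigr)p^\ve(h)\,dh .
\]
By the Cameron--Martin formula and Lemma \ref{l.int},
$\E e^{\lambda X^\ve/\ve^2}=e^{\Lambda(\lambda)/\ve^2}\E e^{G^\ve}\le Ce^{\Lambda(\lambda)/\ve^2}$.
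Taking $\lambda=\pm1$, we see that the integral may be restricted to a large compact interval.
There we apply Theorem \ref{t.main} and Laplace's method.
The phase $\Phi(h)-we^h/\sqrt{2\pi}$ is strictly convex and tends to infinity with $|h|$.
Comparing the two sides of (\ref{acq}), we find that its minimum point $h=h(w)$ satisfies
\[
\Phi(h)-\frac{we^h}{\sqrt{2\pi}}=-\frac{L_5}{\sqrt{2\pi}},\qquad
\Phi'(h)=\frac{we^h}{\sqrt{2\pi}},\qquad
\frac{2\pi\,\alpha_0(h)^2}{\Phi''(h)-\Phi'(h)}=e^{2S}.
\]
Since $w\partial_wL_{j+2}=L_j$, differentiating the first identity gives $we^h=L_3$.
Differentiating the second then gives $\Phi''-\Phi'=L_3^2/(\sqrt{2\pi}(L_1-L_3))$.
Thus, with $h=\log(L_3/w)$,
\begin{equation}\label{ident}
\sqrt{2\pi}\,\Phi(h)=L_3-L_5,\qquad(2\pi)^{3/2}(L_1-L_3)\,\alpha_0(h)^2=L_3^2\,e^{2S}.
\end{equation}
By Theorem \ref{t.main}, $\Phi$ and $\alpha_0$ are analytic on $\R$.
Also $L_3/w>0$ for $w<1$.
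So (\ref{ident}) holds on the whole first branch.

To pass the branch point, write $w=e^{-\tau^2}$ with $\tau>0$.
For $s=\frac12,\frac32,\frac52$, the function $\Li_s(e^{-\tau^2})-\Gamma(1-s)\tau^{2s-2}$ equals $\sum_n\zeta(s-n)(-\tau^2)^n/n!$ near $0$.
It therefore extends to an even analytic function on $\R$.
So $\tau L_1$, $L_3$ and $L_5$ extend analytically to $\tau\in\R$, and at $\tau=-\sigma$ the $L_j$ take their values on the second branch.
In particular $L_3>0$, and $h$ is analytic in $\tau$.

Next, $dS/d\tau=-\tau L_1^2/2\pi$ is the sum of $-1/2\tau$ and an analytic function.
Hence $\tau e^{2S}$ also extends analytically.
Its value at $\tau=-\sigma$ is $\sigma e^{2\tilde S}$, where
\begin{align*}
\tilde S&=\frac1{2\pi}\,{\rm p.v.}\!\int_{-\sigma}^\infty\tau L_1^2\,d\tau\\
&=S_0(w)+\frac1{2\pi}\int_0^\sigma v\Bigl\{\Li_{1/2}(e^{-v^2})^2-\Bigl(\Li_{1/2}(e^{-v^2})-\frac{2\sqrt\pi}v\Bigr)^2\Bigr\}dv .
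\end{align*}
This is the function $S$ of the second branch.
Multiply the second identity in (\ref{ident}) by $\tau$, and continue both identities to $\tau<0$.
We obtain the stated formulas on the second branch.
Finally $h\to-\infty$ as $w\to-\infty$ and $h\to\infty$ as $\sigma\to\infty$, so every level is reached.
\end{proof}

\end{document}
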